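\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\GC}{G^{\C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantization and reduction without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $G$ act on a Hermitian holomorphic line bundle $L$ over a compact complex manifold $M$, with moment map $\mu$. We compute the $G$-invariant Dolbeault cohomology of $L^m$, in every degree and for large $m$, on the reduced space. We do not assume that $M$ is K\"ahler, and the curvature is arbitrary in the directions transversal to the orbits. If the curvature is positive along the orbits near $\mu^{-1}(0)$, quantization commutes with reduction, even when the reduction is singular. If it is non-degenerate along the orbits and the action on $\mu^{-1}(0)$ is free, the same holds after a shift of degree and an exponentially small correction of $\db$. A projective threefold shows that the correction cannot be omitted. When $\GC$ acts freely and properly near $\mu^{-1}(0)$, we give an exact answer, with no curvature assumption, in terms of the Morse cohomology of the Kempf--Ness functions. The results apply to CR manifolds with circle action and degenerate Levi form.
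\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $M$ be a compact complex manifold of dimension $n$ and let $L$ be a Hermitian holomorphic line bundle over $M$. The Dolbeault groups $H^q(M,L^m)$ are the quantum spaces of $L$. They are also the Fourier components of the Kohn--Rossi cohomology of the circle bundle of $L^*$. An action of a compact connected Lie group $G$ on $(M,L)$ has a moment map $\mu$ and a reduction $M_G=\mu^{-1}(0)/G$. The principle that quantization commutes with reduction predicts that $H^q(M,L^m)^G$ can be computed on $M_G$.

For positive $L$ this is classical. It is due to Guillemin--Sternberg~\cite{GS} for $q=0$, to Sjamaar~\cite{Sj} for singular reductions, and to Teleman~\cite{Te}, Braverman~\cite{Br} and Zhang~\cite{Zh} in higher degree; see also Wu~\cite{Wu}. Teleman also allows bundles which satisfy weight conditions along the unstable strata of a polarization. Ma--Zhang~\cite{MZ} described the invariant Bergman kernel. For the index, see Meinrenken~\cite{Me}, Tian--Zhang~\cite{TZ} and, for arbitrary line bundles, Paradan--Vergne~\cite{PV}.

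Much less is known about the individual groups when $L$ is not positive. Puchol~\cite{Pu} bounded their dimensions asymptotically by Morse integrals over $M_G$. Hsiao--Huang~\cite{HH} obtained an isomorphism, with a shift of degree, when the curvature is everywhere non-degenerate. Hsiao--Ma--Marinescu~\cite{HMM} and Hsiao--Huang--Ma--Marinescu~\cite{HHMM} treated $q=0$ when $L$ is positive near $\mu^{-1}(0)$ and the action there is free. These three isomorphism theorems rely on Szeg\H{o} kernel expansions, which need non-degenerate curvature on the reduction. Its cohomology then lives in a single degree for large $m$.

In this paper we remove every condition on the curvature of the reduction. Cohomology may then occur in several degrees, and there is in general no spectral gap and no kernel expansion.

We turn to the precise statements. Let $G$ have dimension $d$ and Lie algebra $\g$. Suppose that $G$ acts holomorphically on $M$, on $L$ and on a holomorphic vector bundle $E$, preserving the metric of $L$. Since $M$ is compact, these actions extend holomorphically to $\GC$. Put $E_m=L^m\otimes E$ and $\omega=iR^L$, where $R^L$ is the curvature of $L$. Write $\xi_M$ for the vector field generated by $\xi\in\g$, and $J$ for the complex structure. For $x\in M$, $0\neq\ell\in L_x$ and $\xi,\eta\in\g$, define
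\begin{equation}\label{e-mu}
\langle\mu(x),\xi\rangle=-\frac{d}{dt}\Big|_{t=0}\log|\exp(it\xi)\ell|,\qquad
b_x(\xi,\eta)=\omega_x(\xi_M,J\eta_M).
\end{equation}
Put $Y=\mu^{-1}(0)$ and $M_G=Y/G$. The \emph{Kempf--Ness function} of $x$ is the function $g\mapsto-\log|g\ell|$ on $G\backslash\GC$. Its critical points are the classes of those $g$ with $gx\in Y$, and its Hessian there is $b_{gx}$.

\begin{ass}\label{a-pos}
For every $x$ in some neighbourhood of $Y$, we have $b_x(\xi,\xi)>0$ whenever $\xi_M(x)\neq0$.
\end{ass}

This holds if $\omega>0$ on $Y$, whether or not $0$ is a regular value. It also holds if $\omega\geq0$ on $Y$ and $0$ is a regular value (see Section~\ref{s-moment}). Let $\cO_{M_G}$ and $\mathcal E_m$ be the sheaves on $M_G$ whose stalks at an orbit consist of the germs, along that orbit, of invariant holomorphic functions and of invariant holomorphic sections of $E_m$, respectively. Our first main result is

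\begin{theorem}\label{t-pos}
Under Assumption~\ref{a-pos}, $(M_G,\cO_{M_G})$ is a compact normal complex space and the sheaves $\mathcal E_m$ are coherent. For all large $m$ and every $q$, restriction to $Y$ is an isomorphism
\[H^q(M,L^m\otimes E)^G\longrightarrow H^q(M_G,\mathcal E_m).\]
If $E$ is the trivial line bundle with the trivial action and $q=0$, this holds for every $m\geq1$.
\end{theorem}

For $q>0$ one must take $m$ large. For $G=SU(2)$ and $L=\cO_{\mathbb P^1}(-2)$ we have $Y=\emptyset$, but $H^1(\mathbb P^1,L)^G=\C$.

Next we allow any signature along the orbits.

\begin{ass}\label{a-nd}
$G$ acts freely on $Y$, and $b_y$ is non-degenerate on $\g$ for every $y\in Y$.
\end{ass}

Then $M_G$ is a complex manifold of dimension $n-d$, and $E_m$ descends to a Hermitian holomorphic bundle $E_{G,m}=L_G^m\otimes E_G$. Let $M_G^r$ be the union of the components on which $b$ has $r$ negative eigenvalues. Let $o$ be the orientation bundle of a maximal $b$-negative subbundle of $Y\times_G\g$, viewed as a flat line bundle on $M_G$. Put
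\[\mathcal L^q_m=\bigoplus_{r}L^2_{(0,q-r)}(M_G^r,E_{G,m}\otimes o),\]
and let $\db$ act on $\mathcal L^\bullet_m$ with its maximal domain. Our second main result is

\begin{theorem}\label{t-nd}
Under Assumption~\ref{a-nd}, there are $C,c>0$ with the following property. For all large $m$ there is an operator $R_m:\mathcal L^\bullet_m\to\mathcal L^{\bullet+1}_m$ with $\norm{R_m}\leq Ce^{-cm}$ such that $\db+R_m$ preserves $\Dom\db$, has square zero, and
\[H^q(M,L^m\otimes E)^G\cong H^q(\mathcal L^\bullet_m,\db+R_m)\quad\text{for every }q.\]
\end{theorem}

\begin{corollary}\label{c-nd}
Under Assumption~\ref{a-nd}, there is $c>0$ such that the following hold for large $m$.
\begin{enumerate}
\item[(i)] $\dim H^q(M,E_m)^G$ is at most the number of eigenvalues $\leq e^{-cm}$ of the Kodaira Laplacian on $\mathcal L^q_m$.
\item[(ii)] Suppose that $\omega$ is non-degenerate with $n_-$ negative eigenvalues at each point of $Y$. Then $H^q(M,E_m)^G=0$ for $q\neq n_-$, and
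\[\dim H^{n_-}(M,E_m)^G=\sum_r\dim H^{n_--r}(M_G^r,E_{G,m}).\]
\end{enumerate}
\end{corollary}

Part (ii) is the dimension formula of~\cite{HH}, with no hypothesis away from $Y$.

The operator $R_m$ accounts for tunnelling between different critical points of one Kempf--Ness function. We determine its effect under the following hypothesis, which involves neither the curvature nor the regularity of $\mu$.

\begin{ass}\label{a-prop}
$Y$ lies in a $\GC$-invariant open set $M^\circ$ on which $\GC$ acts freely and properly.
\end{ass}

Put $Q=M^\circ/\GC$. Then $E_m$ descends to a holomorphic bundle $E_{Q,m}=L_Q^m\otimes E_Q$ on the complex manifold $Q$. For $z\in Q$ let $\varphi_z$ be the Kempf--Ness function of a point over $z$. Put
\begin{equation}\label{e-H}
\cH^r_z=H^r\big(\{\varphi_z\leq a\},\{\varphi_z\leq-a\};\C\big),
\end{equation}
where $a$ is so large that all critical values lie in $(-a,a)$. Our third main result is

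\begin{theorem}\label{t-prop}
Under Assumption~\ref{a-prop}, the spaces $\cH^r_z$ form a flat vector bundle $\cH^r$ of finite rank on each component of $Q$. These bundles vanish outside a finite union $Q_0$ of compact components. For all large $m$ there is a spectral sequence
\[E_2^{j,r}=H^j(Q_0,E_{Q,m}\otimes\cH^r)\ \Longrightarrow\ H^{j+r}(M,L^m\otimes E)^G.\]
\end{theorem}

When $M$ is toric and $M^\circ$ is the open orbit, this is a case of Demazure's formula~\cite{De}. Part (ii) of the next corollary says that quantization commutes with reduction whenever the uniqueness part of the Kempf--Ness theorem holds.

\begin{corollary}\label{c-prop}
Let Assumption~\ref{a-nd} hold and let $m$ be large.
\begin{enumerate}
\item[(i)] If Assumption~\ref{a-prop} holds and $M_G=M_G^r$, then
\[H^q(M,E_m)^G\cong H^{q-r}(Q_0,E_{Q,m}\otimes\cH^r)\quad\text{for every }q,\]
and $\dim\cH^r_z$ is the number of points of $M_G$ over $z$.
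\item[(ii)] If each Kempf--Ness function has at most one critical point, then
\begin{equation}\label{e-exact}
H^q(M,E_m)^G\cong\bigoplus_rH^{q-r}(M_G^r,E_{G,m}\otimes o)\quad\text{for every }q.
\end{equation}
\end{enumerate}
\end{corollary}

In view of~\cite{Pu,HH}, one might expect \eqref{e-exact} whenever $b$ has constant signature. This is false.

\begin{theorem}\label{t-ex}
There is a projective threefold $M$ with a Hermitian holomorphic line bundle $L$ and an action of a two-dimensional torus $G$, satisfying Assumptions~\ref{a-nd} and~\ref{a-prop} with $M_G=M_G^1$, such that for all large $m$
\[\dim H^1(M,L^m)^G=\dim H^2(M,L^m)^G=2,\qquad H^\bullet(M_G,L_G^m\otimes o)=0.\]
Formula \eqref{e-exact} remains false if $o$ is replaced by any other flat line bundle.
\end{theorem}

\begin{remark}
We outline the proofs. The gradients of the Kempf--Ness functions define one vector field $V$ on $M$. On invariant forms, the anticommutator of $\db$ with the contraction by $V+iJV$ is a real transport operator with damping term $m|\mu|^2$. Its semigroup consists of chain maps which are homotopic to the identity and exponentially small away from $Y$. This gives an exact excision theorem (Theorem~\ref{t-exc}), without Hodge theory and without any stratification of $M$. Theorems~\ref{t-pos} and~\ref{t-prop} follow from it by sheaf theory. For Theorem~\ref{t-nd} we combine this homotopy with a harmonic oscillator normal to $Y$.

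The field $V$ is the one used by Tian--Zhang~\cite{TZ}. The use of flows as chain homotopies follows Harvey--Lawson~\cite{HL}, the oscillator is Witten's~\cite{Wi}, and Section~\ref{s-prop} uses index pairs in the sense of Conley~\cite{Co}. The extension of sections along complex orbits goes back to~\cite{GS}.
\end{remark}

\subsection{CR manifolds with circle action}
Let $X$ be a compact CR manifold with a transversal CR $S^1$ action and a commuting CR action of $G$. Let $\mu$ be the CR moment map, and put $X_G=\mu^{-1}(0)/G$. As in~\cite{HH}, assume that $G\times S^1$ acts freely near $\mu^{-1}(0)$. Write $H^q_{b,m}$ for the $m$-th Fourier component of Kohn--Rossi cohomology.

By~\cite{BRT}, $M=X/S^1$ is a complex orbifold, $X$ is the circle bundle of $L^*$ for a Hermitian orbifold line bundle $L$, and $H^q_{b,m}(X)=H^q(M,L^m)$. The Levi form corresponds to $\omega$. This orbifold is smooth on a $\GC$-invariant neighbourhood of $Y$. Away from that neighbourhood, our proofs for large $m$ use only flows, cut-off functions and the Dolbeault theorem, and these apply unchanged to orbifolds. Hence we obtain

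\begin{theorem}
Theorems~\ref{t-nd} and~\ref{t-prop} and their corollaries hold for $H^q_{b,m}(X)^G$. If $0$ is a regular value of $\mu$ and the Levi form is positive semi-definite on $\mu^{-1}(0)$, then
\[H^q_{b,m}(X)^G\cong H^q_{b,m}(X_G)\]
for all large $m$ and every $q$.
\end{theorem}

CR manifolds without circle action are not treated here.

\section{Preliminaries}

\subsection{Standard notations}\label{s-not}
Fix invariant Hermitian metrics on $M$ and $E$, and an invariant inner product on $\g$, by which we identify $\g^*$ with $\g$. Let $\nabla$ be the connection on $E_m$-valued $(0,q)$ forms induced by the Chern connections. All neighbourhoods and cut-off functions on $M$ are $G$-invariant. Constants $C,c>0$ do not depend on $m$. For an operator $K$ of degree $-1$ we write $[\db,K]=\db K+K\db$.

For $U\subset M$ open, let $\cC^q(U)$ be the space of invariant $E_m$-valued $(0,q)$ forms $u$ on $U$ such that $u$ and the current $\db u$ are continuous. These spaces define a complex $\cC^\bullet$ of fine sheaves on $M/G$. By the Dolbeault lemma for continuous forms and averaging over $G$, the complex $\cC(M)$ has cohomology $H^\bullet(M,E_m)^G$, and $\cC(U)$ is exact in positive degrees if $U$ is Stein.

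A totally real $G$-orbit has a basis of invariant Stein neighbourhoods, given by the sublevel sets of the squared distance. Hence
\begin{equation}\label{e-res}
\cC^\bullet\text{ is exact in positive degrees at every totally real orbit.}
\end{equation}
Suppose that all orbits in $Y$ are totally real. Then $\cC^\bullet|_{M_G}$ is a soft resolution of $\mathcal E_m$. So $H^\bullet(M_G,\mathcal E_m)$ is the cohomology of the complex $\cC(Y)$ of germs along $Y$. The restriction map in Theorem~\ref{t-pos} is induced by $\cC(M)\to\cC(Y)$.

\subsection{The moment map}\label{s-moment}
We recall some standard consequences of \eqref{e-mu}, which do not involve positivity. The map $\mu$ is equivariant, and
\begin{equation}\label{e-dmu}
d\langle\mu,\xi\rangle=\omega(\xi_M,\cdot),\qquad \omega(\xi_M,\eta_M)=0\ \text{ on }Y.
\end{equation}
If $f(t)=-\log|\exp(it\xi)\ell|$ with $0\ne\ell\in L_x$, then at the point $\exp(it\xi)x$,
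\begin{equation}\label{e-KN}
f'=\langle\mu,\xi\rangle,\qquad f''=b(\xi,\xi).
\end{equation}
By Kostant's formula, a smooth invariant $E_m$-valued form $u$ satisfies
\begin{equation}\label{e-Kos}
\nabla_{\xi_M}u=im\langle\mu,\xi\rangle u+\Theta_\xi u,
\end{equation}
where $\Theta_\xi$ is an endomorphism of $T^{*0,\bullet}M\otimes E$, linear in $\xi$ and independent of $m$.

If $\omega_y\geq0$ and $b_y(\xi,\xi)=0$, then $d\langle\mu,\xi\rangle=0$ at $y$ by the Cauchy--Schwarz inequality. So if $\omega\geq0$ on $Y$ and $0$ is a regular value, then $b$ is positive definite near $Y$, and Assumption~\ref{a-pos} holds.

\subsection{Singular reduction}
We adapt the argument of Kempf--Ness~\cite{KN}, which needs convexity only along the orbits.

\begin{lemma}\label{l-sing}
Under Assumption~\ref{a-pos}, the orbits in $Y$ are totally real, $(M_G,\cO_{M_G})$ is a normal complex space, and $\mathcal E_m$ is coherent. Moreover, $\mu(x)_M(x)\neq0$ for all $x\notin Y$ close to $Y$.
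\end{lemma}

\begin{proof}
Let $y\in Y$ have stabilizer $H\subset G$. If $\xi_M=J\eta_M$ at $y$, then $b_y(\eta,\eta)=0$ by \eqref{e-dmu}, so $\eta_M(y)=0$. Thus $Gy$ is totally real.

Linearize the action of $H$ at $y$ on $M$, $L$ and $E$ by averaging. This identifies a neighbourhood of $Gy$, equivariantly and biholomorphically, with a neighbourhood of $G/H$ in the smooth affine variety
\[A=\GC\times_{H^\C}W,\qquad W=T_yM/\g^\C y.\]
It also identifies $L$ and $E$ with algebraic $\GC$-bundles on $A$. This is the local part of the holomorphic slice theorem~\cite{Sj}, and it does not use a K\"ahler form.

Choose a vector $v$ with stabilizer $H$ in a real orthogonal $G$-module, and an $H$-equivariant embedding of $W$ in a unitary $G$-module. Then $[g,w]\mapsto(gv,gw)$ is a closed embedding of $A$ in a unitary $G$-module. The squared norm $\psi$ is proper on $A$, is convex along each path $t\mapsto\exp(it\xi)x$, and attains its minimum exactly on $Gy$. Let $U=\{\psi<\psi(y)+\delta\}$ with $\delta$ small.

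Let $p:A\to A/\!/\GC$ be the affine quotient, which is normal. We use three facts from~\cite{KN,Sc}. Each fibre of $p$ contains a unique closed orbit. For each $x\in A$, some path $\exp(it\xi)x$ converges as $t\to+\infty$ to a point of the closed orbit in the fibre of $x$. Finally, $p$ maps every neighbourhood of $Gy$ onto a neighbourhood of $p(y)$.

Since $\mu(y)=0$, the group $H$ acts on $L_y$ through a finite group. So some power $L^k$ has a nowhere zero invariant holomorphic section $s$ near $\ol U$. Put $\varphi=-\frac1k\log|s|$. By \eqref{e-KN}, the derivative of $\varphi$ along $J\mu(x)_M(x)$ is $|\mu(x)|^2$, which proves the last assertion of the lemma. Also, $\varphi$ is strictly convex along every non-constant path $\exp(it\xi)x$ in $\ol U$.

Let $y'\in Y\cap\ol U$. We claim that $\GC y'$ is closed in $A$, that the stabilizer of $y'\in A$ in $\GC$ is $(G_{y'})^\C$, and that
\begin{equation}\label{e-min}
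\varphi(x)>\varphi(y')\quad\text{if }x\in\ol U,\ p(x)=p(y'),\ x\notin Gy'.
\end{equation}
A non-constant path which starts in $\ol U$ and converges stays in $\ol U$, because $\psi$ is convex and bounded on it. On such a path $\varphi$ is bounded and strictly convex, so its derivative is negative. Hence no such path starts at $y'$, and $\GC y'$ is closed. The same observation reduces \eqref{e-min} to the case $x=g\exp(i\xi)y'$ with $g\in G$. The segment $\exp(it\xi)y'$, $0\leq t\leq1$, then lies in $\ol U$, and $\varphi$ has derivative zero at $t=0$. So $\varphi(x)>\varphi(y')$ unless $\xi_M(y')=0$. This proves \eqref{e-min}, and taking $x=y'$ gives the stabilizer.

By \eqref{e-min}, $p$ is injective on the compact space $(Y\cap\ol U)/G$. By \eqref{e-min} and compactness, there are $\varepsilon>0$ and a neighbourhood $D$ of $p(y)$ such that $\varphi>\varphi(y)+\varepsilon$ on $\partial U\cap p^{-1}(D)$. Shrink $D$ so that each fibre over $D$ meets $U\cap\{\varphi<\varphi(y)+\varepsilon\}$. The minimum of $\varphi$ on the intersection of such a fibre with $\ol U$ is then attained in $U$, hence at a point of $Y$. So $p$ is a homeomorphism from a neighbourhood of $Gy$ in $M_G$ onto $D$.

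Since $\GC y'$ is closed with stabilizer $(G_{y'})^\C$, the slice theorem~\cite{He,Sj} identifies the invariant holomorphic germs along $Gy'$ with the stalk at $p(y')$ of the invariant direct image under $p$. Indeed, both are the $G_{y'}$-equivariant germs on a slice at $y'$. The invariant direct image of $\cO_A$ is the structure sheaf of $A/\!/\GC$, and that of $E_m$ is coherent~\cite{Ro}.
\end{proof}

\subsection{Non-degenerate reduction}\label{s-model}
Let Assumption~\ref{a-nd} hold. By \eqref{e-dmu}, $\langle d\mu(J\eta_M),\xi\rangle=b(\xi,\eta)$. So $0$ is a regular value, and $(y,\xi)\mapsto\exp(i\xi)y$ identifies a neighbourhood of $Y\times\{0\}$ in $Y\times\g$ with a neighbourhood $U$ of $Y$. Thus $U/G$ is a neighbourhood of the zero section in the bundle
\[\pi:N=Y\times_G\g\to M_G.\]
The fibres of $U\to M_G$ are the leaves of the holomorphic foliation of $U$ generated by $\g^\C$. This gives $M_G$ its complex structure, and $L|_U$ and $E|_U$ are the pull-backs of holomorphic bundles $L_G$ and $E_G$. We give these the metrics induced from $Y$.

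On $L|_U$ write $|\cdot|=e^{-\varphi}|\cdot|_{L_G}$. By \eqref{e-KN}, $\varphi$ vanishes to second order on the zero section and has fibre Hessian $b$. By the Morse lemma with parameters, we may assume that $N=N_-\oplus N_+$ is a sum of Euclidean bundles and
\begin{equation}\label{e-quad}
\varphi(x)=\tfrac12\big(|x_+|^2-|x_-|^2\big).
\end{equation}
Here $N_-$ has rank $r$ over $M_G^r$ and orientation bundle $o$.

Put $\omega_G=iR^{L_G}$. On $U$ we have $\omega=\pi^*\omega_G+2i\partial\db\varphi$. So at $y\in Y$, the Hermitian form $\omega$ is the orthogonal sum of the complexification of $b$ on $\g^\C y$ and of $\omega_G$ on $T_yY\cap JT_yY$.

The projection $U\to U/G$ maps $T^{0,1}M$ isomorphically onto the rank $n$ bundle $\{v\in\C TN:\pi_*v\in T^{0,1}M_G\}$. Hence the invariant Dolbeault complex of $U$ is the restriction to $U/G$ of the following complex on $N$: forms with values in $\pi^*E_{G,m}$, modulo the ideal generated by $\pi^*T^{*1,0}M_G$, with the differential $D$ induced by the exterior derivative. On forms supported in a fixed compact subset of $U$, the square of the $L^2$ norm is equivalent, uniformly in $m$, to
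\begin{equation}\label{e-norm}
\int_N|u|^2e^{-2m\varphi}\,dx\,dv_{M_G}.
\end{equation}
In \eqref{e-norm} we use metric connections on $N_\pm$ to split forms orthogonally into vertical and horizontal parts.

\begin{remark}
In the first versions of~\cite{Pu,HH}, the non-degeneracy of $b$ is deduced from the regularity of $0$. It is in fact a separate hypothesis, even when $\omega$ is non-degenerate. Let $S^1$ rotate both factors of $\mathbb P^1\times\mathbb P^1$, let $L=\cO(2,-2)$, and put $p_j=|z_j|^2/(1+|z_j|^2)$. For a suitable lift of the action, $\mu=2p_1-2p_2-1$ and $b=4p_1(1-p_1)-4p_2(1-p_2)$. Then $0$ is a regular value, and $b$ changes sign on $Y$.
\end{remark}

\section{Localization near $\mu^{-1}(0)$}

In this section we use none of Assumptions~\ref{a-pos}, \ref{a-nd} and~\ref{a-prop}. Put
\[V(x)=J\mu(x)_M(x),\]
and let $\Phi_t$ be the flow of $-V$. This flow commutes with $G$, fixes $Y$ pointwise and preserves each $\GC$-orbit. By \eqref{e-KN}, the Kempf--Ness functions decrease along it at the rate $|\mu|^2$. We call a set \emph{forward invariant} if $\Phi_t$ maps it into itself for all $t\geq0$. Let $\iota$ be the contraction with the $(0,1)$ vector field $V+iJV$.

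\begin{lemma}
There is an invariant endomorphism $\Theta$ of $T^{*0,\bullet}M\otimes E$, independent of $m$, such that on smooth invariant forms
\begin{equation}\label{e-tr}
[\db,\iota]=\nabla_V+m|\mu|^2+\Theta.
\end{equation}
On sections of $L^m$ we have $\Theta=0$.
\end{lemma}

\begin{proof}
The operator $[\db,\iota]-\nabla_{V+iJV}$ has order zero, vanishes on sections, and is unchanged when we twist by a Hermitian holomorphic line bundle. At $x$ we have $JV=-\xi_M$ with $\xi=\mu(x)$. So \eqref{e-Kos} gives $i\nabla_{JV}u=m|\mu|^2u-i\Theta_{\mu}u$ for invariant $u$.
\end{proof}

The right-hand side of \eqref{e-tr} is a transport operator along a real vector field. Its semigroup is
\begin{equation}\label{e-T}
(T_tu)(x)=\exp\Big(-m\int_0^t|\mu(\Phi_sx)|^2ds\Big)\,\Psi_t(x)\,u(\Phi_tx),
\end{equation}
where $\Psi_t(x)$ is the transport defined by $\nabla_V+\Theta$. It satisfies $|\Psi_t(x)|\leq e^{Ct}$. Since $[\db,\iota]$ commutes with $\db$, uniqueness for the transport equation gives, on smooth invariant forms,
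\begin{equation}\label{e-hom}
\db T_t=T_t\db,\qquad 1-T_t=[\db,K_t],\qquad K_t:=\int_0^t\iota T_s\,ds.
\end{equation}
By density, \eqref{e-hom} holds for invariant currents. By using cut-off functions, it holds for $u\in\cC(U)$ wherever both sides are defined.

Let $O$ be an open neighbourhood of $Y$. The union of the sets $\Phi_s(M\setminus O)$, $|s|\leq1$, is compact and does not meet $Y$. Hence, for $0\leq t\leq1$,
\begin{equation}\label{e-damp}
|T_tu(x)|\leq Ce^{-cmt}|u(\Phi_tx)|\quad\text{if }x\notin O\text{ or }\Phi_tx\notin O.
\end{equation}

Let $\cC_b(U)\subset\cC(U)$ consist of those $u$ for which $u$ and $\db u$ are bounded. Let $\cC_b(U,Z)\subset\cC_b(U)$ consist of those $u$ for which both vanish on $Z$.

\begin{theorem}\label{t-exc}
Let $Z\subset U\subset M$ be $G$-invariant and forward invariant, with $U$ open and $Y\subset U\setminus\ol Z$. For all large $m$, the natural maps
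\[\cC(M)\longrightarrow\cC_b(U)\longleftarrow\cC_b(U,Z)\]
induce isomorphisms in cohomology.
\end{theorem}

\begin{proof}
Let $j:\cC_1\to\cC_2$ be either map. By forward invariance, $T_1$ and $K_1$ act on both complexes and commute with $j$. We show that the mapping cone of $j$ is exact. It consists of the pairs $(u,v)\in\cC_1^q\oplus\cC_2^{q-1}$, with differential
\[\delta(u,v)=(\db u,\ ju-\db v).\]
On the cone, $T_1$ is homotopic to the identity through $(K_1,-K_1)$.

Choose $\chi$ with compact support in $U\setminus\ol Z$ and equal to $1$ on an open neighbourhood $O$ of $Y$. Multiplication by $\chi$ maps $\cC_2$ into $\cC_1$. Put $s(u,v)=(\chi v,0)$ and $S=1-\delta s-s\delta$. Then
\[S(u,v)=\big((1-\chi)u-\db\chi\wedge v,\ (1-\chi)v\big).\]
So $S$ is bounded in the supremum norm, uniformly in $m$, and its values vanish on $O$. By \eqref{e-damp}, $T_1S$ has norm at most $Ce^{-cm}$, which is less than $1$ for large $m$.

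The cocycles of the cone form a Banach space under the supremum norm, and $T_1S$ preserves it. Hence every cocycle has the form $(1-T_1S)w$ for some cocycle $w$. Since $T_1S$ is homotopic to the identity, $(1-T_1S)w$ is a coboundary.
\end{proof}

\section{The proof of Theorem~\ref{t-pos}}

By \eqref{e-dmu}, $V|\mu|^2=2b(\mu,\mu)$. By Assumption~\ref{a-pos} and Lemma~\ref{l-sing}, there is $\varepsilon>0$ such that this function is positive on $\{0<|\mu|\leq\varepsilon\}$. Hence the sets $U_\delta=\{|\mu|<\delta\}$, $0<\delta\leq\varepsilon$, are forward invariant, and for each such $\delta$ there is $t$ with $\Phi_t(\ol U_\varepsilon)\subset U_\delta$.

We claim that $\cC_b(U_\varepsilon)\to\cC(Y)$ induces an isomorphism in cohomology for every $m$. A closed germ is represented by a closed $u\in\cC_b(U_\delta)$ for some $\delta$. With $t$ as above, $T_tu$ is a closed element of $\cC_b(U_\varepsilon)$, and $u-T_tu=\db K_tu$ on $U_\delta$. This proves surjectivity. If $u\in\cC_b(U_\varepsilon)$ is closed and $u=\db v$ on $U_\delta$ with $v\in\cC_b(U_\delta)$, then $u=\db(K_tu+T_tv)$ on $U_\varepsilon$. This proves injectivity.

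Theorem~\ref{t-exc} with $U=U_\varepsilon$, together with Section~\ref{s-not} and Lemma~\ref{l-sing}, now gives the theorem for large $m$.

It remains to treat sections of $L^m$ for $m\geq1$. Let $M^+=\bigcup_{t\geq0}\Phi_{-t}(U_\delta)$. This open set does not depend on $\delta$. Let $s$ be a bounded invariant holomorphic section on $U_\delta$. By \eqref{e-hom}, $T_ts=s$ on $U_\delta$. So the holomorphic sections $T_ts$ on $\Phi_{-t}(U_\delta)$ glue to an extension of $s$ to $M^+$. As $\Theta=0$, formula \eqref{e-T} gives
\[|s|\leq e^{-m\delta^2t}\sup_{U_\delta}|s|\quad\text{on }M^+\setminus\Phi_{-t}(U_\delta).\]
Since $\Phi_{-t}(\ol U_\delta)$ is a compact subset of $M^+$, the extension of $s$ by zero is continuous on $M$. It is holomorphic where it is non-zero, hence everywhere by Rad\'o's theorem.

Conversely, a global invariant holomorphic section satisfies $T_ts=s$ for all $t\geq 0$. So it vanishes outside $M^+$ by \eqref{e-T}, and on $M^+$ it is determined by its germ along $Y$. \qed

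\section{The proof of Theorem~\ref{t-nd}}

We use the notations of Section~\ref{s-model}. The symbol $O(\cdot)$ refers to operator norms in $L^2$. On $N$ we use the norm \eqref{e-norm}, with $\varphi$ given everywhere by \eqref{e-quad}.

\subsection{The model complex}
The connections split $D$ as
\[D=d_v+\nabla''+\iota_R\]
(see~\cite[\S10.1]{BGV}). Here $d_v$ is the vertical exterior derivative and $\nabla''$ is the horizontal $(0,1)$ derivative. The curvature term $\iota_R$ is algebraic, with coefficients linear in $x$ and independent of $m$.

On each fibre, $\Delta=d_vd_v^*+d_v^*d_v$ is conjugate, by the factor $e^{-m\varphi}$, to Witten's harmonic oscillator~\cite{Wi}. Its kernel is spanned by $e^{-m|x_-|^2}dx_-$, where $dx_\pm$ denotes a volume form of $N_\pm$. Its other eigenvalues are at least $2m$, and $\Delta\geq m^2|x|^2-md$.

Let $\Pi_0$ be the fibrewise orthogonal projection onto the kernel, and put $h=d_v^*\Delta^{-1}(1-\Pi_0)$. Then $[d_v,h]=1-\Pi_0$, and $\Delta^{1/2}h$ and $\Delta^{1/2}h^*$ have norm at most $1$. Therefore
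\[h=O(m^{-1/2}),\qquad |x|h=O(m^{-1}),\qquad h|x|=O(m^{-1}).\]
Since $h$ commutes with the orthogonal groups of $N_\pm$, it anticommutes with $\nabla''$. So on smooth forms with compact support,
\begin{equation}\label{e-Dh}
[D,h]=1-\Pi_0+[\iota_R,h]=1-\Pi_0+O(m^{-1}).
\end{equation}

Let $\tau_\pm$ be the Mathai--Quillen Thom form of $N_\pm$ (see~\cite{MQ} or~\cite[\S1.6]{BGV}), with values in the orientation bundle, pulled back by the dilation by $\sqrt m$. It is closed, it has fibre integral $1$, and
\[\tau_\pm=(m/\pi)^{\frac12\operatorname{rank}N_\pm}\,e^{-m|x_\pm|^2}\big(dx_\pm+O(m^{-1})\big),\]
where the error is uniform on $N$. Let $\pi_*$ denote integration along the fibres of $N$, and put
\[Iv=\pi^*v\wedge\tau_-,\qquad Pu=\pi_*(u\wedge\tau_+).\]
Then $DI=I\db$ and $PI=1$, and $PD=\db P$ on forms with compact support. Over $M_G^r$, Gaussian integration gives
\begin{equation}\label{e-IP}
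I=O(m^{\frac r2-\frac d4}),\qquad P=O(m^{\frac d4-\frac r2}),\qquad IP=\Pi_0+O(m^{-1}).
\end{equation}
Indeed, $e^{-m\varphi}\tau_-$ and $e^{m\varphi}\tau_+$ both have the Gaussian factor $e^{-m|x|^2/2}$. For the same reason, composing $I$ or $P$ with a bounded multiplier that vanishes near the zero section gives $O(e^{-cm})$.

\subsection{A global homotopy}
Choose $\chi$ with compact support in $U$ and equal to $1$ near $Y$. Define operators of degree zero between the invariant $L^2$ forms on $M$ and $\mathcal L^\bullet_m$ by
\[\sigma=m^{\frac r2-\frac d4}P\chi,\qquad \rho=m^{\frac d4-\frac r2}\chi I\qquad\text{over }M_G^r.\]
They are uniformly bounded, and
\begin{equation}\label{e-small}
\sigma\db-\db\sigma=O(e^{-cm}),\qquad \rho\db-\db\rho=O(e^{-cm}),\qquad \sigma\rho=1+O(e^{-cm}).
\end{equation}
Put
\[H=\chi h\chi+(1-\chi^2)K_1,\qquad \Pi=1-[\db,H].\]
By \eqref{e-Dh} and \eqref{e-IP},
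\[[\db,\chi h\chi]=\chi^2-\rho\sigma+O(m^{-1/2}).\]
The Jacobian of $\Phi_t$ is bounded above and below for $0\leq t\leq1$. So \eqref{e-damp} gives $(1-\chi^2)T_1=O(e^{-cm})$ and $\db(\chi^2)\wedge K_1=O(m^{-1})$. With \eqref{e-hom} we get
\[[\db,(1-\chi^2)K_1]=1-\chi^2+O(m^{-1}).\]
Adding the two formulas shows that $\Pi$ extends to a bounded operator, and
\begin{equation}\label{e-Pi}
\Pi=\rho\sigma+O(m^{-1/2}),\qquad \Pi^2-\Pi=O(m^{-1/2}).
\end{equation}
Smooth forms are dense in $\Dom\db$ for the graph norm. Hence $\sigma$, $\rho$, $H$ and $\Pi$ preserve the domains of $\db$, the identities above hold on these domains, and $\Pi$ commutes with $\db$.

\subsection{The corrected differential}
For large $m$, \eqref{e-Pi} shows that the iteration $\Pi\mapsto3\Pi^2-2\Pi^3$ converges in norm to a projection $\hat\Pi=\Pi+O(m^{-1/2})$. Since $\db$ is closed and $\hat\Pi$ is a norm limit of polynomials in $\Pi$, the operator $\hat\Pi$ preserves $\Dom\db$ and commutes with $\db$ and $\Pi$. So the invariant $L^2$ Dolbeault complex is the direct sum of the subcomplexes $\ker\hat\Pi$ and $\operatorname{im}\hat\Pi$.

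The first summand is exact. Indeed, $\Pi$ has norm less than $1$ on it. So each cocycle $u\in\ker\hat\Pi$ equals $(1-\Pi)w=\db Hw$ for some cocycle $w$, and then $u=\db(1-\hat\Pi)Hw$. Thus $\operatorname{im}\hat\Pi$ has cohomology $H^\bullet(M,E_m)^G$.

On $\operatorname{im}\hat\Pi$ we have $\rho\sigma=1+O(m^{-1/2})$, so $\sigma$ is injective there. Also $B:=1-\sigma\hat\Pi\rho=O(m^{-1/2})$. Hence $\sigma:\operatorname{im}\hat\Pi\to\mathcal L^\bullet_m$ is bijective, with the uniformly bounded inverse
\[\kappa=\hat\Pi\rho\sum_{k\geq0}B^k.\]
By \eqref{e-small}, the commutator of $\db$ with $B$ is bounded. Its commutator with $B^k$ therefore has norm at most $Ck\norm B^{k-1}$. It follows that $\kappa$ preserves the domains of $\db$. On $\Dom\db$,
\[\sigma\db\kappa=\db+R_m,\qquad R_m:=(\sigma\db-\db\sigma)\kappa=O(e^{-cm}).\]
So $\sigma$ is an isomorphism of complexes from $(\operatorname{im}\hat\Pi,\db)$ onto $(\mathcal L^\bullet_m,\db+R_m)$. This proves Theorem~\ref{t-nd}. \qed

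\begin{proof}[Proof of Corollary~\ref{c-nd}]
The operator $\db+\db^*+R_m+R_m^*$ is a bounded perturbation of an elliptic operator on $M_G$. So Hodge theory applies to $\db+R_m$, and the Euler characteristic of this complex equals that of $\db$. Its harmonic elements satisfy $\norm{\db v}+\norm{\db^*v}\leq Ce^{-cm}\norm v$. The min-max principle gives (i).

In case (ii), Section~\ref{s-model} shows that $\omega_G$ is non-degenerate with $n_--r$ negative eigenvalues on $M_G^r$. So for $q\neq n_-$ and large $m$, the Kodaira Laplacian on $\mathcal L^q_m$ is bounded below by $cm$, with or without the twist by $o$ (see~\cite{MM}). By (i), $H^q(M,E_m)^G=0$ for $q\neq n_-$. The formula in degree $n_-$ follows by comparing Euler characteristics, which do not depend on the flat bundle $o$.
\end{proof}

\section{The proof of Theorem~\ref{t-prop}}\label{s-prop}

Choose a Hermitian metric on $L_Q$, and define $\varphi:M^\circ\to\mathbb R$ by $|\cdot|=e^{-\varphi}|\cdot|_{L_Q}$. Then $V\varphi=|\mu|^2$. We identify $G$-invariant subsets of $M^\circ$ with subsets of $M^\circ/G$, and write $p:M^\circ/G\to Q$ for the projection.

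The restriction of $\varphi$ to $p^{-1}(z)\cong G\backslash\GC$ is the Kempf--Ness function $\varphi_z$. In the invariant complete metric its gradient has length $|\mu|$, which is bounded away from zero outside a compact set. Thus $\varphi_z$ satisfies the Palais--Smale condition, and Morse theory applies to it. In particular, \eqref{e-H} does not depend on $a$, and it vanishes if $z\notin p(Y)$.

Fix $a>0$ with $|\varphi|<a$ on $Y$, and put
\[U=\{\varphi<a\},\qquad Z=\{\varphi\leq-a\},\qquad S=\{-a<\varphi\leq a\}.\]

\subsection{Reduction to compact supports}

\begin{lemma}\label{l-trap}
For large $t_0$, the set
\[\mathcal K=\{x\in M^\circ:\varphi(x)\leq a,\ \varphi(\Phi_{t_0}x)\geq-a\}\]
is a compact subset of $S$.
\end{lemma}

\begin{proof}
Let $O\subset M^\circ$ be a compact neighbourhood of $Y$. We have $|\mu|^2\geq c$ outside $O$. Take $t_0>2a/c$. Then the trajectory of every $x\in\mathcal K$ meets $O$ within time $t_0$. So $\mathcal K$ is a closed subset of the compact set $\bigcup_{0\leq s\leq t_0}\Phi_{-s}(O)\subset M^\circ$. It does not meet $Z$, because $\varphi$ decreases strictly along the flow there.
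\end{proof}

Let $\cC_c(S)$ be the complex of compactly supported sections of the restricted sheaves $\cC^\bullet|_S$. Its elements are germs of forms along $\{\varphi\leq a\}$ whose support meets $\{\varphi\leq a\}$ in a compact subset of $S$. Restriction gives a map $\cC_c(S)\to\cC_b(U,Z)$.

If $u\in\cC_b(U,Z)$, then $T_{t_0}u$ is defined on $\Phi_{-t_0}(U)$, which is a neighbourhood of $\{\varphi\leq a\}$. Its support meets $\{\varphi\leq a\}$ inside $\mathcal K$. So $T_{t_0}$ maps $\cC_b(U,Z)$ to $\cC_c(S)$. The operator $K_{t_0}$ acts on both complexes. By \eqref{e-hom}, the two maps are homotopy inverses. With Theorem~\ref{t-exc} we conclude that, for large $m$, the complex $\cC_c(S)$ has cohomology $H^\bullet(M,E_m)^G$.

All $G$-orbits in $M^\circ$ are totally real, and the invariant holomorphic germs along them are the pull-backs of germs on $Q$. By \eqref{e-res}, $\cC^\bullet|_S$ is a $c$-soft resolution of $p^{-1}\cO(E_{Q,m})|_S$. Hence
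\[H^q(M,E_m)^G\cong H^q_c\big(S,p^{-1}\cO(E_{Q,m})\big).\]
Let $\mathcal F^r=R^r(p|_S)_!\C$. The Leray spectral sequence with compact supports and the projection formula~\cite[\S2.6]{KS} give
\begin{equation}\label{e-Leray}
E_2^{j,r}=H^j_c\big(Q,\cO(E_{Q,m})\otimes_\C\mathcal F^r\big)\ \Longrightarrow\ H^{j+r}(M,E_m)^G.
\end{equation}

\subsection{The flat bundles}

\begin{lemma}\label{l-flat}
The sheaf $\mathcal F^r$ is locally constant of finite rank, and its stalk at $z$ is $\cH^r_z$.
\end{lemma}

\begin{proof}
Put $\Lambda=\{\varphi=a\}$ and $\ol S=\{|\varphi|\leq a\}$. The trajectory of a point of $\Lambda\setminus\mathcal K$ crosses $\ol S$ in time less than $t_0$. These segments fill an open subset of $\ol S$. We identify it, over $Q$, with $(\Lambda\setminus\mathcal K)\times[-a,a]$, using the initial point and the value of $\varphi$.

Fix $z_0\in Q$. Choose a smooth function $f:\Lambda\to[0,1]$ with compact support and equal to $1$ near $\mathcal K\cap\Lambda$. Choose a regular value $\theta\in(0,1)$ of its restriction to the fibre over $z_0$. Put
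\[\Omega=\{f\leq\theta\}\times[-a,a],\qquad \mathcal N=\ol S\setminus\big(\{f<\theta\}\times[-a,a]\big).\]
The set $\Omega$ is closed in $\ol S$, since the crossing times are bounded.

The closed set $\mathcal N$ is compact. Indeed, let $x\in\mathcal N$. Either the backward trajectory of $x$ reaches $\Lambda$ within time $t_0$, necessarily at a point of the compact set $\{f\geq\theta\}$, or else $\Phi_{-t_0}x\in\mathcal K$.

Over a small neighbourhood $D$ of $z_0$, the set $\mathcal N$ is a manifold with corners. Its faces lie in $\{\varphi=a\}$, in $\{\varphi=-a\}$ and in $\{f=\theta\}\times[-a,a]$. The map $p$ is proper on it, and is a submersion on every face and corner. Let $\partial^-\mathcal N$ be the union of the faces of the last two kinds. By Ehresmann's theorem, the pair $(\mathcal N,\partial^-\mathcal N)$ is locally trivial over $D$.

The fibres of $\Omega\cap S=\{f\leq\theta\}\times(-a,a]$ have no cohomology with compact supports, because a half-open interval has none. Its complement in $S$ is $\mathcal N\setminus\partial^-\mathcal N$. So over $D$ the sheaf $\mathcal F^r$ is locally constant, with the finite-dimensional stalks $H^r(\mathcal N_z,\partial^-\mathcal N_z)$. By excision, such a stalk is the cohomology of $\{\varphi_z\leq a\}$ relative to $\Omega_z\cup\{\varphi_z\leq-a\}$. The last set deformation retracts onto $\{\varphi_z\leq-a\}$, so the stalk is $\cH^r_z$.
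\end{proof}

The set $Q_0$ on which some $\cH^r$ is non-zero is therefore open and closed. It lies in $p(Y)$, so it is compact. Theorem~\ref{t-prop} now follows from \eqref{e-Leray}. \qed

\begin{proof}[Proof of Corollary~\ref{c-prop}]
In case (i), the critical points of $\varphi_z$ are the points of $M_G$ over $z$, and they are non-degenerate of index $r$. By Morse theory, their number is $\dim\cH^r_z$, and $\cH^j=0$ for $j\neq r$. So the spectral sequence has only one row.

In case (ii), consider the map $\GC\times_GY\to M$, $[g,y]\mapsto gy$. It is a local diffeomorphism by Section~\ref{s-model} and equivariance. It is injective, since $y\in Y$ and $gy\in Y$ force $g\in G$. Hence Assumption~\ref{a-prop} holds with $M^\circ=\GC Y$ and $Q=M_G$. Over $M_G^r$, Morse theory gives $\cH^j=0$ for $j\neq r$. It also shows that $\cH^r_z$ is a line, with a generator determined by an orientation of the unstable disc at the critical point. Thus $\cH^r=o$ there. The spectral sequence is the direct sum of those of the components of $Q$, and each of these has only one row.
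\end{proof}

\section{The proof of Theorem~\ref{t-ex}}

Consider the smooth toric surface
\[F=\{([z],[w])\in\mathbb P^2\times\mathbb P^2:\ z_0w_0=z_1w_1=z_2w_2\}.\]
The torus $G=(S^1)^3/S^1$ acts by $t\cdot([z],[w])=([tz],[t^{-1}w])$. Let $L=\cO(3,-3)|_F$, with the metric induced by the Fubini--Study metrics. Lift the action to $L$ so that the meromorphic section $s=z_0z_1z_2/(w_0w_1w_2)$ is invariant.

On the open orbit write $|z_j|=|w_j|^{-1}=e^{u_j}$, with $u_0+u_1+u_2=0$. The Kempf--Ness function is
\[\varphi_0=-\log|s|=\tfrac32\log\frac{\sum_je^{2u_j}}{\sum_je^{-2u_j}}.\]
Put $p_j=|z_j|^2/|z|^2$ and $q_j=|w_j|^2/|w|^2$. Then $\mu=(3p_j+3q_j-2)_j$ on the open orbit, and hence on all of $F$.

Suppose that $\mu=0$. Then $p_j+q_j=\frac23$, and $p_jq_j$ does not depend on $j$. So the $p_j$ all lie in a set $\{\alpha,\frac23-\alpha\}$. Their sum is $1$, which forces $p_j=\frac13$ for all $j$. Thus $\mu$ vanishes only on the $G$-orbit $u=0$.

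When $u_0+u_1+u_2=0$, we have
\[\sum_je^{2u_j}-\sum_je^{-2u_j}=\prod_j(e^{2u_j}-1).\]
So near $u=0$, we have $\varphi_0=\gamma\,u_0u_1u_2$ with $\gamma$ smooth and positive. Write $u_j=\operatorname{Re}(e^{2\pi ij/3}\zeta')$ with $\zeta'\in\C$. Then $u_0u_1u_2=\frac14\operatorname{Re}\zeta'^3$. In the coordinate $\zeta=(\gamma/4)^{1/3}\zeta'$ we get $\varphi_0=\operatorname{Re}\zeta^3$ near $0$.

Let $\Sigma=\C/(\mathbb Z+i\mathbb Z)$, and put $\lambda(\tau)=e^{2\pi i\operatorname{Re}\tau}$ for $\tau\in\Sigma$. Let $M=F\times\Sigma$, with $G$ acting on the first factor, and pull $L$ back to $M$. Let $\chi(\zeta)$ have small support and be equal to $1$ near $0$. Change the metric of $L$ so that
\[-\log|s|=\varphi_0-3\varepsilon\chi(\zeta)\operatorname{Re}\big(\lambda(\tau)\zeta\big).\]
For small $\varepsilon>0$, the new moment map vanishes only in the interior of $\{\chi=1\}$. There the Kempf--Ness function is $\operatorname{Re}(\zeta^3-3\varepsilon\lambda\zeta)$. Hence
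\[M_G=\{(\zeta,\tau):\zeta^2=\varepsilon\lambda(\tau)\}.\]
At these points the Hessian $6\operatorname{Re}(\zeta\,d\zeta^2)$ is non-degenerate of index $1$. So Assumption~\ref{a-nd} holds with $M_G=M_G^1$. Assumption~\ref{a-prop} holds with $M^\circ$ the product of the open orbit and $\Sigma$.

The reduction $M_G$ is a connected unramified double cover of $\Sigma$, so it is an elliptic curve. The section $s$ trivializes $L_G$. When $\arg\zeta$ increases by $2\pi$, the negative direction of the Hessian turns through the angle $\pi$. So $o$ is a non-trivial flat line bundle of order two, and
\[H^\bullet(M_G,L_G^m\otimes o)=0.\]

On the other hand, apply Corollary~\ref{c-prop}(i) to one fibre $F\times\{\tau\}$. For large $m$, the space $H^q(F,L^m)^G$ has dimension $2$ if $q=1$ and vanishes otherwise. By the K\"unneth formula,
\[H^q(M,L^m)^G\cong\C^2\otimes H^{q-1}(\Sigma,\cO),\]
which has dimension $2$ for $q=1,2$. Finally, a flat line bundle on the elliptic curve $M_G$ has at most one independent holomorphic section. So \eqref{e-exact} fails for $q=1$ whichever flat line bundle replaces $o$. \qed

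\begin{remark}
In this example $\cH^1$ is the trivial flat bundle of rank two on $\Sigma$, while the direct image of $o$ has monodromy of order four. The discrepancy is the classical Stokes phenomenon of the Airy integral $\int e^{\zeta^3-3\lambda\zeta}d\zeta$. The basis given by the descending curves of the two saddles jumps whenever a gradient line joins them.
\end{remark}

\end{document}
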